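\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\title{Symmetry, Nondegeneracy and Symmetry Breaking for Singular Liouville Systems with Arbitrary Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
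Cheng, Li and Zhang (arXiv:2611.03456) proved that solutions of a singular Liouville system with small nonnegative exponents are radial and nondegenerate, provided that their masses lie near a fixed compact set. We remove the hypothesis on the masses for a class of coupling matrices that includes every matrix with positive off-diagonal entries, and hence every two-component system. For matrices with positive entries the range of exponents is explicit. It is optimal up to an absolute constant when the largest entry of each column is on the diagonal. For matrices with positive diagonal, the hypothesis on the masses can be removed if and only if no entry vanishes. For small exponents of arbitrary signs we prove axial symmetry and angular monotonicity, and for positive matrices we determine exactly which of these exponents admit nonradial solutions. The proof moves lines along a path selected by a subharmonic function.
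\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns entire solutions of
\begin{equation}\label{eq:system}
-\Delta u_i=\sum_{j\in I}a_{ij}|x|^{\beta_j}\e^{u_j}\quad\text{in }\R^2,
\qquad
\sigma_i=\frac1{2\pi}\int_{\R^2}|x|^{\beta_i}\e^{u_i}\dd x<\infty,
\qquad i\in I,
\end{equation}
where $I=\{1,\dots,N\}$, $N\ge2$ and $\beta_i>-2$. We always assume that
\begin{equation*}\tag{H1}\label{H1}
A=(a_{ij})\text{ is a symmetric, irreducible, invertible matrix with nonnegative entries.}
\end{equation*}
Solutions are distributional, continuous on $\R^2$ and of class $C^2$ away from $0$. The word \emph{radial} always refers to the origin.

The scalar equation was classified by Chen and Li \cite{CL} for $\beta=0$ and by Prajapat and Tarantello \cite{PT} in general. Its solutions are radial unless $\beta$ is an even integer. Del Pino, Esposito and Musso \cite{DEM} described the linearized kernel at the even integers.

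For systems with $\beta=0$, symmetry about some point is due to Chipot, Shafrir and Wolansky \cite{CSW}, and uniqueness for given masses to Lin and Zhang \cite{LZ10}. The radial solutions of \eqref{eq:system} were classified by Lin and Zhang \cite{LZ} and by Poliakovsky and Tarantello \cite{PoT2}. Lin and Zhang asked for which exponents all solutions are radial, and showed that this is so when $\beta\ne0$ has no positive entry. Nonradial solutions were exhibited by Poliakovsky and Tarantello \cite{PoT1} for a singular problem with a degenerate matrix. Battaglia, Gladiali and Grossi \cite{BGG} obtained nonradial solutions by bifurcation for $\beta=0$ and negative off-diagonal entries.

The closest earlier work is that of Cheng, Li and Zhang \cite{CLZ}, which was motivated by the $Q$-curvature results of \cite{LLWY}. To describe it, put $\gamma_i=2+\beta_i$ and
\[
\Lambda_J^\beta(\sigma)=2\sum_{i\in J}\gamma_i\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j .
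\]
Let $\Gamma_\beta$ be the set of positive vectors $\sigma$ with $\Lambda_I^\beta(\sigma)=0$ and $\Lambda_J^\beta(\sigma)>0$ for $\varnothing\ne J\subsetneq I$. The dilations $u_i(\lambda x)+\gamma_i\log\lambda$ preserve \eqref{eq:system}, so $Z_i=x\cdot\nabla u_i+\gamma_i$ is a bounded solution of
\begin{equation}\label{eq:lin}
-\Delta\phi_i=\sum_ja_{ij}|x|^{\beta_j}\e^{u_j}\phi_j\quad\text{in }\R^2.
\end{equation}
Theorem 1.1 of \cite{CLZ} treats solutions whose mass vector is close to a given compact subset of $\Gamma_0$. It states that if $\beta\ne0$ is nonnegative and small, then $u$ is radial and $Z$ spans the bounded solutions of \eqref{eq:lin}. The proof is by compactness, so the bound on $\beta$ is not explicit and depends on the compact set. Theorem 1.2 of \cite{CLZ} allows mixed signs under a further integral condition, called (NC) there.

We make no assumption on the masses. What matters instead is the position of the zero entries of $A$:
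\begin{equation*}\tag{Z}\label{Z}
a_{ij}=a_{jk}=0\ \Longrightarrow\ a_{ik}=0\qquad(i,j,k\in I,\text{ not necessarily distinct}).
\end{equation*}
Condition \eqref{Z} holds if all off-diagonal entries are positive. In particular, it follows from \eqref{H1} when $N=2$. If the diagonal is positive, \eqref{Z} says that all entries are positive. Set
\[
\bar a_j=\max_ia_{ij},\qquad \theta=\theta(A)=\min_{i,j}\frac{a_{ij}}{\bar a_j}\in[0,1].
\]

\begin{theorem}\label{thm:main}
Assume \eqref{H1} and \eqref{Z}. There is $b>0$, depending only on $A$, such that every solution of \eqref{eq:system} with $\beta\in[0,b]^N\setminus\{0\}$ satisfies
\[
u_i=u_i(|x|),\qquad\sigma\in\Gamma_\beta,\qquad
\{\phi\in L^\infty:\phi\text{ solves }\eqref{eq:lin}\}=\Span\{Z\}.
\]
If all entries of $A$ are positive, one can take $b=\theta(A)/150$.
\end{theorem}

Together with \cite{LZ}, this classifies all solutions for these exponents: modulo dilation they correspond bijectively to the points of $\Gamma_\beta$. The next theorem allows all signs, with neither a mass condition nor (NC).

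\begin{theorem}\label{thm:signed}
Assume \eqref{H1} and \eqref{Z}. With the same $b$, let $\beta\in[-b,b]^N$.
\begin{enumerate}
\item[(i)] If a solution is not radial, then after a rotation all its components are even in $x_2$ and strictly increasing in $x_1$ on every circle centered at the origin.
\item[(ii)] Suppose that all entries of $A$ are positive. Then every solution is radial if and only if $\beta\neq0$ and no two entries of $\beta$ have opposite signs.
\end{enumerate}
\end{theorem}

The scalar case might suggest that Theorem \ref{thm:main} holds for all $A$ and all nonzero $\beta\in[0,2)^N$. This is false. Define
\[
\beta^*(A)=\inf\Big\{\max_i\beta_i:\ \beta\in[0,\infty)^N\setminus\{0\},\ \eqref{eq:system}\text{ has a nonradial solution}\Big\}.
\]

\begin{theorem}\label{thm:sharp}
Assume \eqref{H1} and $a_{ii}>0$ for all $i$. Then
\[
\frac{\theta(A)}{150}\le\beta^*(A)\le\min\Big\{2,\ 4\min_{j\ne k}\frac{a_{jk}}{a_{jj}}\Big\}.
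\]
In particular, $\beta^*(A)>0$ if and only if all entries of $A$ are positive. If $a_{jj}=\bar a_j$ for every $j$, then
\[
\theta(A)/150\le\beta^*(A)\le4\theta(A).
\]
\end{theorem}

Thus the hypothesis on the masses in \cite{CLZ} cannot be dropped when the diagonal is positive and some entry vanishes. We do not determine the exact value of $\beta^*(A)$ when it is positive. We also leave open the matrices that violate \eqref{Z} and have a zero diagonal entry.

The proof compares $u$ with its reflection across the perpendicular bisector of $0$ and a point $p$. The increasing weights contribute a term of the wrong sign. To absorb it, we bound the Green function of the half-plane from below by a kernel of rank one, in the manner of Doeblin's condition for Markov kernels. The comparison then improves itself whenever a single inequality $\Phi(p)>0$ holds. The function $\Phi$ is strictly subharmonic and vanishes at $0$. Hence every component of $\{\Phi>0\}$ reaches infinity, and this set approaches $0$ along an open set of directions. Moving $p$ inside it, we arrive at an open family of lines through the origin for which $u$ and its reflection are ordered. The inverse-moment identity of \cite{CLZ} then gives radial symmetry. A linear version of the comparison gives nondegeneracy. The nonradial solutions come from a change of degree along the radial family.

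In Section \ref{sec:norm} we fix the dilation and construct $\Phi$. Section \ref{sec:half} contains the estimates in half-planes, and Section \ref{sec:sym} derives symmetry and nondegeneracy from them. Section \ref{sec:break} produces nonradial solutions and completes the proofs of the theorems.

\section{Normalization of solutions}\label{sec:norm}

\subsection{Preliminary results}

Write $f_i=|x|^{\beta_i}\e^{u_i}$, $m=A\sigma$ and $s^\pm=\max\{\pm s,0\}$. The first two results are due to Lin and Zhang \cite[Theorem 1.1, Lemmas 2.1, 2.3, 2.4, 3.2 and Section 6]{LZ}.

\begin{knownthm}\label{thm:A}
The mass vectors of radial solutions fill $\Gamma_\beta$, and each determines the radial solution up to dilation. At a radial solution, every bounded radial solution of \eqref{eq:lin} is a multiple of $Z$. For each $c\in\R^N$ the radial initial value problem $u(0)=c$ has a unique global solution. Its masses are finite if all $a_{ii}>0$.
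\end{knownthm}

\begin{knownthm}\label{thm:B}
For every solution of \eqref{eq:system}, $m_i>\gamma_i$ and $u_i+m_i\log|x|$ has a finite limit at infinity. Moreover,
\begin{equation}\label{eq:potential}
u_i(x)=C_i+\frac1{2\pi}\sum_ja_{ij}\int_{\R^2}\log\frac{1+|y|}{|x-y|}\,f_j(y)\dd y .
\end{equation}
\end{knownthm}

In particular $f_i=O(|x|^{-2-\delta})$ at infinity, for some $\delta>0$ depending on $u$. The next result is taken from \cite[Lemma 3.1, Proposition 3.3 and Remark 4.4]{CLZ}. Its two identities follow by integrating $\operatorname{div}(xf_i)$ and $\nabla f_i$, inserting the gradient of \eqref{eq:potential}, and summing over $i$ with $a_{ij}=a_{ji}$.

\begin{knownthm}\label{thm:C}
If all $\beta_i>-1$, every solution belongs to $C^1(\R^2)$ and satisfies $\Lambda_I^\beta(\sigma)=0$ and
\begin{equation}\label{eq:moment}
\sum_i\beta_i\int_{\R^2}\frac{x}{|x|^2}f_i\dd x=0 .
\end{equation}
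\end{knownthm}

\subsection{Dilation}

Let $0<b\le1/150$ and $|\beta_i|\le b$. Put
\[
F=\sum_j\bar a_jf_j,\qquad F_0=|x|^bF,\qquad H=\frac1F\sum_{j,k}\bar a_ja_{jk}f_jf_k .
\]
The function $F_0$ is continuous on $\R^2$. Convexity of $w\mapsto\log\sum_j\bar a_j\e^{w_j}$ gives
\begin{equation}\label{eq:curv}
-\Delta\log F_0\le H\le F
\end{equation}
away from $0$. Near $0$, the function $\log F_0$ is bounded above and $H\in L^3$ has a continuous potential. By the removable singularity theorem for subharmonic functions, \eqref{eq:curv} holds on $\R^2$.

\begin{lemma}\label{lem:norm}
After a dilation,
\begin{equation}\label{eq:norm}
F\le\frac{4|x|^{-b}}{(1-|x|^2)^2}\quad\text{in }B_1,\qquad
\int_{B_1}F\ge\int_{B_1}F_0\ge2\pi\e^{-2b}.
\end{equation}
\end{lemma}

\begin{proof}
A dilation replaces $F_0(x)$ by $\lambda^{2-b}F_0(\lambda x)$. By continuity in $\lambda$ we can arrange that $\max_{\overline B_1}(1-|x|^2)^2F_0=4$. Let $x_0\in B_1$ be a maximum point. Let $h$ be the radial solution of $\Delta h=4(r^{-b}-1)(1-r^2)^{-2}$ with $h(0)=0$. Then
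\[
0\le h\le\int_0^1\frac{4(r^{-b}-1)}{(1-r^2)^2}\,r\log\frac1r\dd r
=4\sum_{n\ge1}n\Big(\frac1{(2n-b)^2}-\frac1{(2n)^2}\Big)\le2b .
\]
By \eqref{eq:curv}, $\omega=\log F_0-\log(1-|x|^2)+h$ is subharmonic in $B_1$. Let $\varphi$ be a conformal automorphism of $B_1$ with $\varphi(0)=x_0$. The function $\e^{\omega\circ\varphi}|\varphi'|^3$ is subharmonic, and $1-|\varphi(y)|^2=|\varphi'(y)|(1-|y|^2)$. Hence
\[
\int_{B_1}F_0\e^h=\int_{B_1}\e^{\omega\circ\varphi}|\varphi'|^3(1-|y|^2)\dd y
\ge\frac\pi2\e^{\omega(x_0)}(1-|x_0|^2)^3\ge2\pi .\qedhere
\]
\end{proof}

We call a solution \emph{normalized} if it satisfies \eqref{eq:norm}.

\subsection{A subharmonic function}

The following lemma is needed only when $A$ has a zero entry.

\begin{lemma}\label{lem:edge}
Assume \eqref{Z}. There is $R$, depending only on $A$, such that $\int_{B_R}H\ge\pi$ for every normalized solution.
\end{lemma}

\begin{proof}
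All constants in this proof depend only on $A$.

\medskip\noindent\emph{Step 1. An upper bound on circles.}
Suppose that $\sigma_1$ is the largest mass and let $J=\{j:a_{1j}=0\}$. Since $\Lambda_I^\beta(\sigma)=0$, we have $\sigma_1m_1\le2\sum_i\gamma_i\sigma_i\le6N\sigma_1$. Thus $\sigma_j\le C$ for $j\notin J$. By \eqref{Z}, $a_{jk}=0$ for $j,k\in J$. With $d_j=m_j-\gamma_j>0$, it follows that
\[
m_j\le C\quad(j\in J),\qquad 2\sum_{j\in J}\sigma_jd_j=\Lambda^\beta_{I\setminus J}(\sigma)\le C .
\]
For $j\in J$ let $\omega_j(t)$ be the mean of $\log(|x|^2f_j)$ on the circle $|x|=\e^t$. The equation gives $\omega_j'\ge-d_j$. By Jensen's inequality,
\[
\sigma_j\ge\int_t^\infty\e^{\omega_j}\ge\e^{\omega_j(t)}/d_j ,
\]
so $\omega_j\le C$. The mean of $\big|\log|x-y|-\log\max\{r,|y|\}\big|$ over $|x|=r$ is bounded uniformly in $r$ and $y$. By \eqref{eq:potential}, the mean oscillation of $u_j$ on $\partial B_r$ is therefore at most $Cm_j$. Hence, for $j\in J$, the mean of $\log^+(r^2f_j)$ on every $\partial B_r$ is at most $C$. The remaining masses are bounded. Consequently every interval $[\rho,2\rho]$ contains a radius $r$ such that the mean of $\log^+(r^2F)$ on $\partial B_r$ is at most $C$.

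\medskip\noindent\emph{Step 2. Comparison with the normalization.}
Take $\rho\ge2$ and such an $r$, and suppose that $\int_{B_r}H\le\pi$. Let $V$ be the Dirichlet potential of $H$ in $B_r$. Since $\log F_0-V$ is subharmonic, the Poisson formula and Step 1 give $F_0\le Cr^{b-2}\e^V$ in $B_1$. Jensen's inequality, applied as in \cite{BM}, gives
\[
\int_{B_1}\e^V\le\sup_y\int_{B_1}\Big(\frac{2r}{|x-y|}\Big)^{1/2}\dd x\le Cr^{1/2}.
\]
Thus $\int_{B_1}F_0\le C/\rho$. This contradicts \eqref{eq:norm} for a suitable $\rho=\rho(A)$. Take $R=2\rho$.
\end{proof}

We now fix $b$ and a constant $\kappa$, and attach a density $\Theta$ to each normalized solution.

\medskip\noindent\textbf{Case I: all entries of $A$ are positive.} Set
\[
\Theta=F,\qquad\kappa=\tfrac17,\qquad b=\theta/150 .
\]

\noindent\textbf{Case II: \eqref{Z} holds and some entry vanishes.} Let $\tau$ be the ratio of the smallest positive entry of $A$ to the largest. Then $H\le\tau^{-1}\sum_{j,k}a_{jk}\min\{f_j,f_k\}$. By Lemma \ref{lem:edge} we can fix indices $j,k$, possibly equal, such that
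\[
\Theta=a_{jk}\min\{f_j,f_k\}\quad\text{satisfies}\quad\int_{B_R}\Theta\ge\frac{\pi\tau}{N^2}.
\]
Set $\kappa=\tau/\big(9N^2(1+R^2)^2\big)$ and $b=\tau\kappa/80$.

\medskip
In both cases
\begin{equation}\label{eq:lower}
\frac1{2\pi}\int_{\R^2}\frac{\Theta(y)\dd y}{(1+|y-p|^2)^2}>\frac\kappa{(1+|p|^2)^2}\qquad(p\in\R^2).
\end{equation}
In Case I this follows from \eqref{eq:norm}, the bound $1+|y-p|^2\le\frac{3+\sqrt5}2(1+|p|^2)$ for $|y|\le1$, and $\big(\frac{3+\sqrt5}2\big)^2\e^{2b}<7$. In Case II we use $1+|y-p|^2\le2(1+R^2)(1+|p|^2)$ for $|y|\le R$. Define the smooth function
\begin{equation}\label{eq:Phi}
\Phi(p)=\frac1{4\pi}\int_{\R^2}\Theta(y)\log\frac{1+|y-p|^2}{1+|y|^2}\dd y-\frac\kappa2\log(1+|p|^2).
\end{equation}
Then $\Phi(0)=0$, and \eqref{eq:lower} says precisely that $\Delta\Phi>0$ in $\R^2$.

\section{Estimates in half-planes}\label{sec:half}

In this section \eqref{Z} holds, $|\beta_i|\le b$ and $u$ is normalized. For $p\ne0$ let
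\[
D=D_p=\{x:|x|<|x-p|\}.
\]
Let $x^*$ be the reflection of $x$ in $\partial D$, so that $|x^*|=|x-p|$, and write $h^*(x)=h(x^*)$. We use the notation
\begin{gather*}
G(x,y)=\log\frac{|x^*-y|}{|x-y|},\qquad \G g(x)=\frac1{2\pi}\int_DG(x,y)g(y)\dd y,\\
L=\log\frac{|x^*|}{|x|},\qquad L_1=\frac12\log\frac{1+|x^*|^2}{1+|x|^2},\qquad
K=\log^+\frac1{2|x|}-\log^+\frac1{2|x^*|}.
\end{gather*}
In $D$ we have $0\le K\le L$. Writing $L_1=\int_{|x|}^{|x^*|}\frac{s^2}{1+s^2}\frac{\mathrm ds}s$, we see that
\begin{equation}\label{eq:outside}
K=0\quad\text{and}\quad L_1\ge L/5\qquad\text{in }D\setminus B_{1/2}.
\end{equation}

\begin{lemma}\label{lem:green}
For $x,y\in D$,
\[
G(x,y)\ge\frac{L_1(x)L_1(y)}{2L_1(0)}.
\]
\end{lemma}

\begin{proof}
Write $|p|=2\sinh a$ and let $d(x)$ be the distance from $x$ to $\partial D$. Let $o$ be the point of $D\cap\R p$ with $d(o)=\cosh a$. With $S=\cosh^2a+|x-p/2|^2$, direct computation gives
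\[
\tanh L_1(x)=\frac{2d(x)\sinh a}S,\qquad\tanh G(x,o)=\frac{2d(x)\cosh a}S .
\]
Thus $\tanh L_1=\tanh a\,\tanh G(\cdot,o)$. By symmetry and continuity we may assume that $s=G(x,o)\le t=G(y,o)<\infty$. Convexity of $\artanh$ on $[0,1)$ yields
\[
L_1(x)\le s\tanh a,\qquad L_1(y)\le a\tanh t .
\]
The hyperbolic distance in $D$ is $-\log\tanh(G/2)$. The triangle inequality therefore gives $\tanh\frac{G(x,y)}2\ge\tanh\frac s2\tanh\frac t2$. Since $\xi^{-1}\tanh\xi$ decreases,
\[
G(x,y)\ge\log\frac{\cosh\frac{t+s}2}{\cosh\frac{t-s}2}
=\int_{(t-s)/2}^{(t+s)/2}\tanh\xi\dd\xi\ge\frac s2\tanh t\ge\frac{L_1(x)L_1(y)}{2a\tanh a}.
\]
Finally, $L_1(0)=\frac12\log\frac{\cosh3a}{\cosh a}=\frac12\int_a^{3a}\tanh\xi\dd\xi\ge a\tanh a$.
\end{proof}

In $D$ put
\[
z_i=\log\frac{f_i}{f_i^*},\qquad g_i=f_i-f_i^*=f_i(1-\e^{-z_i}).
\]
Since $G(x,y)$ is odd under reflection of $y$, formula \eqref{eq:potential} gives
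\begin{equation}\label{eq:rep}
u_i-u_i^*=\sum_la_{il}\G g_l,\qquad z_i=\sum_la_{il}\G g_l-\beta_iL .
\end{equation}

\begin{definition}
A point $p\neq0$ is \emph{admissible} if $z_i+2bK\ge0$ in $D_p\setminus\{0\}$ for all $i$. Equivalently, $W_i\ge W_i^*$ there, where $W_i=\log f_i+2b\log^+\frac1{2|x|}$.
\end{definition}

Set
\[
P_i=\sum_la_{il}\G[g_l^+],\qquad Q=\G[(\Theta-\Theta^*)^+].
\]
These potentials are continuous on $\overline D$ and vanish on $\partial D$ and at infinity.

\begin{lemma}\label{lem:parts}
If $p$ is admissible, then in $D\setminus\{0\}$, for all $i$,
\begin{gather}
|z_i-P_i|\le\tfrac{39}{20}\,bL,\label{eq:error}\\
P_i\ge\theta Q\quad\text{in Case I},\qquad P_i\ge\tfrac\tau2Q-2bL\quad\text{in Case II}.\label{eq:PQ}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The negative parts.}
Admissibility gives $\sum_l\bar a_lg_l^-\le F(\e^{2bK}-1)$, which vanishes outside $B_{1/2}$. For $r=|x|<1/2$ and $\hat r=\min\{|x^*|,1/2\}$ we have
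\[
F\le\tfrac{64}9r^{-b},\qquad \e^{2bK}-1=(\hat r/r)^{2b}-1\le r^{-2b}-\hat r^{-2b}.
\]
Hence $\sum_l\bar a_lg_l^-\le h-h^*$ in $D$, where $h(r)=\frac{64}9r^{-b}(r^{-2b}-2^{2b})^+$. As $h$ is radial,
\[
\G[h-h^*](x)=\int_0^\infty\log\frac{\max\{|x^*|,s\}}{\max\{|x|,s\}}\,h(s)s\dd s\le L(x)\int_0^\infty h(s)s\dd s .
\]
The last integral equals
\[
\frac{32}9\cdot\frac{2^{3b}\,b}{(2-b)(2-3b)}\le\frac{19}{20}\,b .
\]
Together with \eqref{eq:rep}, this proves \eqref{eq:error}.

\medskip\noindent\emph{Step 2. Case I.}
Here $\sum_la_{il}g_l^+\ge\theta\sum_l\bar a_lg_l^+\ge\theta(F-F^*)^+$, which gives \eqref{eq:PQ}.

\medskip\noindent\emph{Step 3. Case II.}
Where $z_k\ge z_j$ we have $\Theta^*\ge\e^{-z_k}\Theta$. Therefore
\begin{equation}\label{eq:min}
(\Theta-\Theta^*)^+\le a_{jk}g_k^+\quad\text{where }z_k\ge z_j,
\end{equation}
and the same holds with $j$ and $k$ exchanged. In particular $Q\le P_j+P_k$.

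Let $E=Q-2P_j-4bL$. On the open set $\{E>0\}$ we have $P_k>P_j+4bL$, so $z_k>z_j$ by \eqref{eq:error}. Then \eqref{eq:min} shows that $-\Delta E\le0$ on this set. Moreover $E\to-\infty$ at $0$, and $E$ vanishes on $\partial D$ and at infinity. The maximum principle gives $E\le0$. Thus $P_j\ge\frac12Q-2bL$, and likewise $P_k\ge\frac12Q-2bL$.

Now take any $i$. If $a_{ij}$ and $a_{ik}$ are both positive, then $P_i\ge\tau Q$ by \eqref{eq:min}. If $a_{ij}=0$, then \eqref{Z} shows that $a_{il}=0$ implies $a_{jl}=0$. Hence $a_{il}\ge\tau a_{jl}$ for all $l$, and $P_i\ge\tau P_j$. The case $a_{ik}=0$ is symmetric.
\end{proof}

\begin{proposition}\label{prop:improve}
If $p$ is admissible and $\Phi(p)>0$, then $z_i+2bK\ge\frac b{20}L$ in $D\setminus\{0\}$ for all $i$.
\end{proposition}

\begin{proof}
Since $L_1$ is odd under the reflection, $\Phi(p)>0$ means that
\[
\frac1{2\pi}\int_D(\Theta-\Theta^*)L_1>\kappa L_1(0).
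\]
Lemma \ref{lem:green} gives $Q\ge\frac\kappa2L_1$. By \eqref{eq:outside}, $Q\ge\frac\kappa{10}L$ outside $B_{1/2}$. In Case I we have $\theta\kappa/10\ge2b$, and in Case II we have $\tau\kappa/20=4b$. So \eqref{eq:PQ} yields
\begin{equation}\label{eq:Pbig}
P_i\ge2b(L-K)
\end{equation}
in $D\setminus B_{1/2}$. In $D\cap B_{1/2}$, the function $L-K=\log^+(2|x-p|)$ is subharmonic and vanishes on $\partial D$, while $P_i$ is superharmonic. Hence \eqref{eq:Pbig} holds in all of $D$. Combine it with \eqref{eq:error}.
\end{proof}

\section{Radial symmetry and nondegeneracy}\label{sec:sym}

\subsection{Moving the lines}

We keep the assumptions of Section \ref{sec:half}.

\begin{proposition}\label{prop:move}
Every $p$ with $\Phi(p)>0$ is admissible.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to a fixed disk.}
This step is standard; compare \cite{CL,CSW}. In $D\setminus B_1$,
\[
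-\Delta z_i=\sum_la_{il}V_lz_l,\qquad0<V_l\le\max\{f_l,f_l^*\}\le C|x|^{-2-\delta},
\]
where $C$ does not depend on $p$, because $|x^*|\ge|x|$. Let $h=2-|x|^{-\delta/2}$. There is $R_0\ge1$, independent of $p$, such that $-\Delta h>\sum_la_{il}V_lh$ in $D\setminus B_{R_0}$. The $z_i$ vanish on $\partial D$ and at infinity.

Suppose that all $z_i\ge0$ on $D\cap\partial B_{R_0}$, but $\min_i\inf_{D\setminus B_{R_0}}z_i/h=-\mu<0$. Then some $z_i+\mu h$ has an interior zero minimum, and at that point
\[
-\Delta(z_i+\mu h)\ge\mu\Big(-\Delta h-\sum_la_{il}V_lh\Big)>0 .
\]
This is impossible. So $p$ is admissible as soon as $W_i\ge W_i^*$ in $(D\cap\overline B_{R_0})\setminus\{0\}$ for all $i$.

The functions $W_i$ are bounded below in $\overline B_{R_0}\setminus\{0\}$ and tend to $-\infty$ at infinity. Hence all $p$ with $|p|$ large are admissible.

\medskip\noindent\emph{Step 2. Openness.}
Consider
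\[
\zeta_i(p,x)=\frac{z_i+2bK}L=\frac{u_i-u_i^*}L-\beta_i+2b\frac KL .
\]
We have $u\in C^1(\R^2)$, and the normal derivative of $L$ does not vanish on $\partial D$. So the first quotient extends continuously to $\{(p,x):p\ne0,\ x\in\overline{D_p}\}$. For $x=0$ and for $x\in\partial D_p$, define $K/L$ to be $1$ if $|x|<1/2$ and $0$ otherwise. Then $\zeta_i$ is lower semicontinuous. Each newly defined value of $\zeta_i(p,\cdot)$ is a limit of values taken in $D_p\setminus\{0\}$.

If $p$ is admissible and $\Phi(p)>0$, Proposition \ref{prop:improve} thus gives $\zeta_i(p,\cdot)\ge b/20$ on $\overline{D_p}$. By compactness, $\zeta_i(p',\cdot)>0$ on $\overline{D_{p'}}\cap\overline B_{R_0}$ for $p'$ near $p$. These $p'$ are admissible by Step 1.

\medskip\noindent\emph{Step 3. Connectedness.}
The admissible points form a closed subset of $\R^2\setminus\{0\}$, by pointwise convergence. So they form a relatively open and closed subset of $\{\Phi>0\}$. Since $\Phi$ is subharmonic, every component of $\{\Phi>0\}$ is unbounded. By Step 1, every component contains an admissible point.
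\end{proof}

\begin{proposition}\label{prop:sym}
If $\nabla\Phi(0)=0$, then $u$ is radial. Otherwise $u$ has the form described in Theorem \ref{thm:signed}(i), and either $\beta=0$ or $\beta$ has entries of both signs.
\end{proposition}

\begin{proof}
For a unit vector $e$ put $x^e=x-2(x\cdot e)e$. Suppose that $\Phi(te)>0$ for small $t>0$. Letting $t\downarrow0$ in Proposition \ref{prop:move}, we obtain
\begin{equation}\label{eq:ordered}
u_i(x)\ge u_i(x^e)\qquad(x\cdot e<0,\ i\in I).
\end{equation}

Let $\nabla\Phi(0)=0$. Since $\Delta\Phi(0)>0$, the directions with $\partial_e^2\Phi(0)>0$ form a nonempty open set. For these directions \eqref{eq:ordered} holds for both $e$ and $-e$, so $u(x)=u(x^e)$. These reflections generate $O(2)$, and $u$ is radial.

Now let $\nabla\Phi(0)\ne0$, and rotate so that it points along the negative $x_1$-axis. Then \eqref{eq:ordered} holds whenever $e_1<0$. We claim that it is strict. The first formula in \eqref{eq:rep} is valid in every half-plane, and in $\{x\cdot e<0\}$ all $g_l\ge0$. Equality for $u_i$ at one point would force $g_l\equiv0$ whenever $a_{il}>0$. By irreducibility $u$, and hence $\Phi$, would be invariant under the reflection. This contradicts $e\cdot\nabla\Phi(0)>0$.

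If $|x|=|y|$ and $x_1>y_1$, we take $e=(y-x)/|y-x|$ and get $u_i(x)>u_i(y)$. Evenness in $x_2$ follows by continuity. Finally, $\int x_1|x|^{-2}f_i>0$ for every $i$, so the last assertion follows from \eqref{eq:moment}.
\end{proof}

\subsection{The linearized system}

For the moment let $u$ be any radial solution with $\beta\in(-1,2)^N$; condition \eqref{Z} is not needed. With $t=\log r$, put
\[
q_i(t)=r^2f_i(r),\qquad M_i(t)=-ru_i'(r)=\sum_la_{il}\int_{-\infty}^tq_l .
\]
Then $q_i'=(\gamma_i-M_i)q_i$, and $q_i\le C\e^{-\nu|t|}$ for some $\nu\in(0,1)$. Let $\mathcal H$ be the Hilbert space with inner product $\langle\phi,\chi\rangle=\sum_i\int_\R q_i\phi_i\chi_i$. For integers $n\ge1$ define
\[
(T_n\phi)_i(t)=\frac1{2n}\sum_la_{il}\int_\R\e^{-n|t-s|}q_l(s)\phi_l(s)\dd s .
\]
This operator is self-adjoint and Hilbert--Schmidt on $\mathcal H$. An eigenfunction with nonzero eigenvalue is bounded, and iteration of the formula shows that it is $O(\e^{-n|t|})$.

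An angular Fourier coefficient of order $n$ of a bounded solution of \eqref{eq:lin} is a bounded solution of $-\phi_i''+n^2\phi_i=\sum_la_{il}q_l\phi_l$. It therefore satisfies $T_n\phi=\phi$.

Let $\psi^n_i=\e^{-nt}(M_i+2n-\gamma_i)$. Since $q_i\psi_i^n=-\e^{nt}(\e^{-2nt}q_i)'$, integration by parts gives
\begin{equation}\label{eq:psi}
(T_n\psi^n)_i=\e^{-nt}M_i=\psi_i^n-(2n-\gamma_i)\e^{-nt}.
\end{equation}
We write $\psi=\psi^1$, so that $\psi_i=-\partial_r\log f_i$.

\begin{lemma}\label{lem:modes}
For $n\ge2$, all eigenvalues of $T_n$ lie in $(-1,1)$. If $T_1\phi=\phi$, then
\begin{equation}\label{eq:linmoment}
\sum_i\beta_i\int_\R\e^{-t}q_i\phi_i\dd t=0 .
\end{equation}
\end{lemma}

\begin{proof}
All pairings below converge absolutely, by the decay of eigenfunctions. For $n\ge2$, \eqref{eq:psi} gives $0<T_n\psi^n<\psi^n$. An eigenfunction whose eigenvalue has modulus at least $1$ satisfies $|\phi|\le T_n|\phi|$ componentwise. Then
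\[
\langle|\phi|,\psi^n\rangle\le\langle|\phi|,T_n\psi^n\rangle<\langle|\phi|,\psi^n\rangle,
\]
which is absurd. For \eqref{eq:linmoment}, pair \eqref{eq:psi} for $n=1$ with $\phi$.
\end{proof}

Identity \eqref{eq:linmoment} is the radial case of \cite[Lemma 5.2]{CLZ}. The next lemma is the linear form of Proposition \ref{prop:move}.

\begin{lemma}\label{lem:sign}
Assume \eqref{Z} and $|\beta_i|\le b$. If $T_1\phi=\phi\ne0$, then all components of $\phi$ are positive, or all are negative.
\end{lemma}

\begin{proof}
We normalize $u$ and use the variable $r$.

\medskip\noindent\emph{Step 1. The linear setting.}
The objects of Section \ref{sec:half} are replaced by
\[
L=\frac1r,\qquad L_1=\frac r{1+r^2},\qquad K=\frac{\mathbf 1_{\{r<1/2\}}}r,\qquad
\G g(r)=\frac12\int_0^\infty\min\Big\{\frac rs,\frac sr\Big\}g(s)s\dd s .
\]
Here $\G$ inverts $-\partial_r^2-r^{-1}\partial_r+r^{-2}$. For $\mu\ge0$ put $z=\psi+\mu\phi$ and $g_i=f_iz_i$. By \eqref{eq:psi}, $z_i=\sum_la_{il}\G g_l-\beta_iL$.

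In Case I let $\dot\Theta[z]=\sum_l\bar a_lf_lz_l$. In Case II let $\dot\Theta[z]=\Theta z_j$ where $f_j\le f_k$, and $\dot\Theta[z]=\Theta z_k$ elsewhere. Define $P_i=\sum_la_{il}\G[g_l^+]$ and $Q=\G[\dot\Theta[z]^+]$.

The functional $\mathcal J(z)=\int_0^\infty L_1\dot\Theta[z]\,s\dd s$ is linear. Replacing $\phi$ by $-\phi$ if necessary, we assume that $\mathcal J(\phi)\ge0$. Since $\dot\Theta[\psi]=-\Theta'$ almost everywhere, \eqref{eq:lower} at $p=0$ gives
\[
\mathcal J(z)\ge\mathcal J(\psi)=\int_0^\infty\frac{2s\,\Theta(s)}{(1+s^2)^2}\dd s>2\kappa .
\]
As $\min\{r/s,s/r\}\ge L_1(r)L_1(s)$, we obtain $Q\ge\kappa L_1$ for every $\mu\ge0$.

\medskip\noindent\emph{Step 2. The improvement.}
Suppose that $z_i+2bK\ge0$ for all $i$. By \eqref{eq:norm},
\[
\G\Big[\sum_l\bar a_lg_l^-\Big]\le\frac1{2r}\int_0^{1/2}\frac{128b}9s^{1-b}\dd s\le\frac{19}{20}\,bL,
\]
so \eqref{eq:error} holds. Steps 2 and 3 in the proof of Lemma \ref{lem:parts} now apply with $\dot\Theta[z]$ in place of $\Theta-\Theta^*$. Indeed, in Case II inequality \eqref{eq:min} follows from $\dot\Theta[z]\le\Theta\max\{z_j,z_k\}$. The potentials are bounded and vanish at infinity, and the above differential operator satisfies the maximum principle. Hence \eqref{eq:PQ} holds.

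As in Proposition \ref{prop:improve}, we deduce \eqref{eq:Pbig} for $r\ge1/2$. For $r<1/2$ it is trivial, because $L=K$ there. Therefore $z_i+2bK\ge bL/20$.

\medskip\noindent\emph{Step 3. Continuation in $\mu$.}
The function $\Phi$ is radial and strictly subharmonic, so $\Phi(p)>0$ for all $p\ne0$. By Proposition \ref{prop:move}, each $W_i$ is nonincreasing in $r$. This says that $z_i+2bK\ge0$ when $\mu=0$. The set of $\mu\ge0$ with this property is closed. It is open by Step 2, because $|\phi_i|\le CL$. Letting $\mu\to\infty$ gives $\phi\ge0$. Strict positivity follows from $\phi=T_1\phi$ and irreducibility.
\end{proof}

\section{Nonradial solutions and proof of the main theorems}\label{sec:break}

In Sections \ref{sub:eig} and \ref{sub:bif} we assume that all $a_{ii}>0$, but we do not assume \eqref{Z}. For $(\beta,c)\in(-1,2)^N\times\R^N$ let $u$ be the radial solution with $u(0)=c$. Let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the min--max eigenvalues of the corresponding operator $T_1$.

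The functions $h_i=u_i-c_i\le0$ solve the Volterra system
\[
h_i(r)=-\sum_la_{il}\e^{c_l}\int_0^r\log\frac rs\;s^{1+\beta_l}\e^{h_l(s)}\dd s .
\]
On bounded intervals they depend continuously on $\beta$ and on $(\e^{c_l})_l\in[0,\infty)^N$. Since $M_i$ increases to a limit larger than $\gamma_i$, the bound $q_i\le C\e^{-\nu|t|}$ is locally uniform in $(\beta,c)$; see also \cite[Proposition 2.4]{CLZ}. The symmetrized kernel of $T_1$ is therefore continuous in the Hilbert--Schmidt norm, and each $\lambda_n$ is continuous in $(\beta,c)$.

\subsection{The eigenvalues of the first angular mode}\label{sub:eig}

Regard $f_i=\e^{-2t}q_i$ as a function of $t$. For $\phi\in\mathcal H$ put
\[
X_i(t)=\int_t^\infty\e^{-s}q_i\phi_i\dd s,\qquad\xi_i=X_i/f_i .
\]
Fubini's theorem gives
\[
\mathcal Q(\phi):=\langle\phi,\phi-T_1\phi\rangle=\sum_i\int_\R\frac{X_i'^2}{f_i}-\sum_{i,l}a_{il}\int_\R\e^{2t}X_iX_l .
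\]
Since $(\log f_i)'=\beta_i-M_i$, the usual ground state substitution reads
\begin{equation}\label{eq:ground}
\frac{X_i'^2}{f_i}=f_i\xi_i'^2+\sum_la_{il}q_lf_i\xi_i^2-\big((M_i-\beta_i)f_i\xi_i^2\big)'.
\end{equation}
By the Cauchy--Schwarz inequality, $X_i^2=o(f_i)$ as $t\to+\infty$. Integrating \eqref{eq:ground} over $(t_1,\infty)$, we obtain for every $t_1\in\R$
\begin{equation}\label{eq:split}
\mathcal Q(\phi)=\mathcal E(t_1)+\sum_iS_i-\sum_{i,l}a_{il}\int_{-\infty}^{t_1}\e^{2t}X_iX_l,
\end{equation}
where
\begin{gather*}
\mathcal E(t_1)=\int_{t_1}^\infty\Big(\sum_if_i\xi_i'^2+\frac12\sum_{i,l}a_{il}\e^{2t}f_if_l(\xi_i-\xi_l)^2\Big),\\
S_i=\int_{-\infty}^{t_1}\frac{X_i'^2}{f_i}+\big(M_i(t_1)-\beta_i\big)\frac{X_i(t_1)^2}{f_i(t_1)}.
\end{gather*}

\begin{lemma}\label{lem:count}
Let $\beta\in[0,2)^N$ have exactly $n$ positive entries. If $n=0$, then $\lambda_2<\lambda_1=1$. If $n\ge1$, then $\lambda_{n+1}<1<\lambda_1$.
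\end{lemma}

\begin{proof}
When $\beta_i>0$, the map $\phi\mapsto X_i(-\infty)$ is a bounded functional on $\mathcal H$. Let $\mathcal H_0$ be the common kernel of these $n$ functionals. For $\phi\in\mathcal H_0$ and $\beta_i>0$ we have $X_i^2=o(f_i)$ as $t\to-\infty$. For $\beta_i=0$ we have $S_i\ge0$. Letting $t_1\to-\infty$ in \eqref{eq:split} gives $\mathcal Q\ge\mathcal E(-\infty)\ge0$ on $\mathcal H_0$. If $\phi\in\mathcal H_0$ and $\mathcal Q(\phi)=0$, then all $\xi_i$ equal one constant, and so $\phi\in\R\psi$.

Note that $\psi\in\mathcal H$ and $(T_1\psi)_i=\psi_i+\beta_i\e^{-t}$. This settles the case $n=0$.

If $n\ge1$, then $T_1\psi\ne\psi$ and $\mathcal Q(\psi)=\sum_i\beta_i\int_\R f_i'=0$. Hence $\mathcal Q$ is not semidefinite, and $\lambda_1>1$. If $\lambda_{n+1}\ge1$, the span of the first $n+1$ eigenfunctions would contain some $0\ne\phi\in\mathcal H_0$. Then $\mathcal Q(\phi)=0$, which forces both $T_1\phi=\phi$ and $\phi\in\R\psi$. This is a contradiction.
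\end{proof}

\begin{lemma}\label{lem:extreme}
Let $\beta\in(-1,2)^N$.
\begin{enumerate}
\item[(i)] If $\beta_j>0$, then $\lambda_1>1$ for some $c$.
\item[(ii)] If $j\ne k$, $\beta_j>0$ and $a_{jj}\beta_k>2a_{jk}\gamma_j$, then $\lambda_2>1$ for some $c$.
\item[(iii)] If $\beta_k<0$ and $a_{kk}\beta_i<2a_{ik}\gamma_k$ for all $i$, then $\lambda_1<1$ for some $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega_\gamma(t)=\frac{\gamma^2}2\sech^2\frac{\gamma t}2$. The function $\chi=\sech^{2/\gamma}\frac{\gamma t}2$ solves
\[
-\chi''+\chi=\frac{\gamma+2}{\gamma^2}\,\omega_\gamma\chi .
\]
For $\gamma>2$ the factor is less than $1$. The scalar form $\mathcal Q$ with weight $\omega_\gamma$ is then negative at $\chi$, and hence at some continuous function with compact support.

\medskip\noindent(i) Take $c_j=0$ and let the other $c_l$ tend to $-\infty$. Then $a_{jj}q_j$ converges locally uniformly to a translate of $\omega_{\gamma_j}$. Use the above test function in the $j$th component.

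\medskip\noindent(ii) We look for two compactly supported functions on whose span $\mathcal Q$ is negative definite. By continuous dependence we may take $\e^{c_l}=0$ for $l\ne j,k$. Take $c_j=0$ and let $c_k\to-\infty$.

As in (i), $a_{jj}q_j$ converges to a translate of $\omega_{\gamma_j}$. The tail of $q_j$ is uniformly exponentially small, because $M_j$ is increasing and exceeds $\gamma_j$ by a fixed amount at a fixed time. With $\mu_l(t)=\int_{-\infty}^tq_l$, it follows that $\mu_j(t)\to2\gamma_j/a_{jj}$ as $t\to\infty$ and $c_k\to-\infty$ jointly.

Next, $\mu_k''=(\gamma_k-a_{jk}\mu_j-a_{kk}\mu_k)\mu_k'$. Integration gives $0<\mu_k'\le\gamma_k\mu_k-\frac12a_{kk}\mu_k^2$, so $\mu_k$ is uniformly bounded. Also $\mu_k(t)\to0$ for each fixed $t$. Integrating the same equation again, we find, uniformly on $\R$,
\[
\mu_k'=\gamma'\mu_k-\tfrac12a_{kk}\mu_k^2+o(1),\qquad\gamma'=\gamma_k-\frac{2a_{jk}\gamma_j}{a_{jj}}>2 .
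\]
Define $t_c$ by $M_k(t_c)=\gamma_k$. Then $t_c\to\infty$ and $\mu_k(t_c)\to\gamma'/a_{kk}$. Hence $a_{kk}q_k(t_c+\cdot)\to\omega_{\gamma'}$ locally uniformly.

Use the test function from (i), and a second one in the $k$th component translated by $t_c$. The values of $\mathcal Q$ at these two functions have negative limits, and the cross term is $O(\e^{-t_c})$. Thus $\lambda_2>1$.

\medskip\noindent(iii) Take $c_k=0$ and $c_l=-\ell$ for $l\ne k$. As $\ell\to\infty$, $M_i$ converges locally to a function with limit $2a_{ik}\gamma_k/a_{kk}>\beta_i$ at infinity. So we can fix $t_1$ such that all $M_i(t_1)-\beta_i$ have a positive lower bound for large $\ell$. On $(-\infty,t_1]$, $f_i$ is comparable to $\e^{c_i+\beta_it}$, uniformly in $\ell$. Put $\|X\|^2=\int_{-\infty}^{t_1}\e^{2t}X^2$. The constants $C,\varepsilon>0$ below do not depend on $\ell$.

For $l\ne k$ and $t\le t_1$,
\[
X_l(t)^2\le CS_l\Big(f_l(t_1)+\int_t^{t_1}f_l\Big)\le CS_l\e^{-\ell-t}.
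\]
Hence $S_l\ge\varepsilon\e^\ell\|X_l\|^2$. For the $k$th component, integration of \eqref{eq:ground} over $(t_0,t_1)$ gives
\[
S_k\ge\int_{t_0}^{t_1}\big(f_k\xi_k'^2+a_{kk}\e^{2t}X_k^2\big)+|\beta_k|f_k(t_0)\xi_k(t_0)^2 .
\]
Since $f_k\to\infty$ at $-\infty$, we get $\xi_k(-\infty)=0$. The Cauchy--Schwarz inequality then gives $X_k^2\le Cf_k\int_{-\infty}^{t_1}f_k\xi_k'^2$ on $(-\infty,t_1]$. Hence $S_k\ge(a_{kk}+\varepsilon)\|X_k\|^2$.

For large $\ell$, \eqref{eq:split} now yields $\mathcal Q(\phi)\ge\mathcal E(t_1)+\frac\varepsilon2\sum_i\|X_i\|^2$. The right side vanishes only if $\phi=0$. Thus $\lambda_1<1$.
\end{proof}

\subsection{Bifurcation}\label{sub:bif}

The next lemma applies Krasnosel'skii's degree argument \cite{Kr}. We prescribe the initial values rather than the masses, so that the radial mode does not contribute to the degree.

\begin{lemma}\label{lem:bif}
Consider a continuous path in $(-1,2)^N\times\R^N$. Suppose that $1$ is not an eigenvalue of $T_1$ at either endpoint, and that $\#\{n:\lambda_n>1\}$ has different parities at the two endpoints. Then \eqref{eq:system} has a nonradial solution for some $\beta$ on the path.
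\end{lemma}

\begin{proof}
Along the path, $q_i\le C\e^{-\nu|t|}$ with fixed $C$ and $\nu$. Let $\mathcal X$ be the Banach space of continuous maps $\varphi:\R^2\to\R^N$ that are even in $x_2$, with norm $\sup|\varphi|/\log(2+|x|)$. For $\|\varphi\|<\nu/2$ define
\[
\mathcal F(\varphi)_i(x)=\frac1{2\pi}\sum_la_{il}\int_{\R^2}\log\frac{|y|}{|x-y|}\,f_l(y)\big(\e^{\varphi_l(y)}-1\big)\dd y .
\]
Let $\mathcal Y$ be the space with norm $\sup|y|^2\max\{|y|,|y|^{-1}\}^{\nu/4}|g(y)|$. The map $\varphi\mapsto f_l(\e^{\varphi_l}-1)\in\mathcal Y$ is bounded and $C^1$, and it is jointly continuous in $\varphi$ and the path parameter. For $g$ in a bounded subset of $\mathcal Y$, the functions $\int\log\frac{|y|}{|x-y|}g(y)\dd y$ are locally equicontinuous and equal $-(\int g)\log(2+|x|)+O(1)$ uniformly. Hence $\mathcal F$ is a compact homotopy in $\mathcal X$, with $\mathcal F(0)=0$.

If $\varphi=\mathcal F(\varphi)$, then $u+\varphi$ solves \eqref{eq:system} and $\varphi(0)=0$. By uniqueness for the radial initial value problem, $u+\varphi$ is nonradial unless $\varphi=0$.

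The derivative $\mathcal F'(0)$ commutes with the projections onto the angular modes $\cos n\vartheta$. On radial functions it is a Volterra operator, with no nonzero eigenvalue. On the mode $n\ge1$ it acts as $T_n$. By Lemma \ref{lem:modes} and self-adjointness of $T_1$, the fixed point $0$ is nondegenerate at the endpoints, with Leray--Schauder index $(-1)^{\#\{n:\lambda_n>1\}}$. The two indices differ. By homotopy invariance, every small sphere about $0$ in $\mathcal X$ contains a fixed point for some parameter on the path.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be the number fixed in Section \ref{sec:norm}, and normalize $u$ by Lemma \ref{lem:norm}. Proposition \ref{prop:sym} shows that $u$ is radial, and Theorem \ref{thm:A} gives $\sigma\in\Gamma_\beta$.

Let $\phi$ be a bounded solution of \eqref{eq:lin}. Its Fourier coefficients of order $n\ge2$ vanish by Lemma \ref{lem:modes}. A nonzero coefficient of order $1$ would have one strict sign by Lemma \ref{lem:sign}, which is incompatible with \eqref{eq:linmoment}. So $\phi$ is radial, and $\phi\in\Span\{Z\}$ by Theorem \ref{thm:A}.
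\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Part (i) and the sufficiency in (ii) follow from Proposition \ref{prop:sym}. If $\beta=0$, a nontrivial translate of a radial solution is not radial about the origin.

It remains to treat positive matrices and exponents with $\beta_j>0>\beta_k$. We first show that $\lambda_2<1$ on $[-b,b]^N\times\R^N$. Suppose that $\lambda_2=1$ at some point. By Lemma \ref{lem:sign}, the eigenvalue $1$ is simple and has a positive eigenfunction. Then $\lambda_1>1$. The kernel of $T_1$ is nonnegative, so $\lambda_1$ has a nonnegative eigenfunction. This contradicts orthogonality. Since $\lambda_2<1$ at $\beta=0$ by Lemma \ref{lem:count}, the claim follows by connectedness.

We have $2a_{ik}\gamma_k/a_{kk}\ge3\theta>\beta_i$ for all $i$. Parts (i) and (iii) of Lemma \ref{lem:extreme} therefore give initial values with $\lambda_1>1$ and with $\lambda_1<1$. Apply Lemma \ref{lem:bif} to the segment joining them, with $\beta$ fixed.
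\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound is trivial if $\theta=0$, and follows from Theorem \ref{thm:main} otherwise.

Let $U$ be a radial solution with $\beta=0$. In complex notation, $U_i(x^2-1)+\log4$ solves \eqref{eq:system} with all $\beta_i=2$, and it attains its maximum only at $\pm1$. Hence $\beta^*(A)\le2$.

Suppose that $j\ne k$ and $4a_{jk}/a_{jj}<\beta_k<2$. Choose $\beta_j\in(0,\beta_k)$ so small that $a_{jj}\beta_k>2a_{jk}(2+\beta_j)$, and let all other exponents be zero. Lemmas \ref{lem:extreme}(ii) and \ref{lem:count} give $c$ such that $\lambda_3<1<\lambda_2$ at $(\beta,c)$. For small $s>0$, Lemma \ref{lem:count} and continuity give $\lambda_2<1<\lambda_1$ at $(s\beta,c)$. By Lemma \ref{lem:bif}, there is a nonradial solution with exponents $s\beta$ for some $s\in(0,1]$. Thus $\beta^*(A)\le\beta_k$. Letting $\beta_k\downarrow4a_{jk}/a_{jj}$ proves the upper bound.

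Finally, if $a_{jj}=\bar a_j$ for all $j$, then $\theta=\min_{j\ne k}a_{jk}/a_{jj}$.
\end{proof}

\end{document}
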